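\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\bR{{\mathbb R}}\def\bZ{{\mathbb Z}}\def\bE{{\mathbb E}}
\def\mL{\mathscr L}\def\mC{\mathscr C}\def\mH{\mathscr H}
\def\mS{\mathscr S}\def\mN{\mathscr N}
\def\fe{\mathfrak e}\def\fg{\mathfrak g}\def\fb{\mathfrak b}
\def\sC{\mathsf C}\def\sh{\mathsf s}
\def\hyd{\mathrm{hyd}}\def\st{\mathrm{st}}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator*{\crit}{crit}

\begin{document}

\noindent{\LARGE\bf Thermalisation of non-equilibrium steady states for
interacting Klein-Gordon fields in 1+1 dimensions\par}
\bigskip

{\small\noindent
Two reservoirs of an interacting quantum field, joined at different
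temperatures, are expected to produce a non-equilibrium steady state (NESS)
which is thermal in a moving frame. This fails for massive free fields, and Hack
and Verch observed that it cannot be seen in perturbation theory. We prove it, to
first order in the temperature difference and with an arbitrarily small error,
for a family of local relativistic Klein-Gordon models with $N$ components in
1+1 dimensions. The models have no ultraviolet cutoff and are treated
non-perturbatively. The estimate holds for all late times at fixed coupling $g$
and fixed finite $N$, and the error tends to zero as $N\to\infty$ and then
$g\to0$. No ergodic hypothesis is made. Two fronts leave the contact at the speed
of sound, and between them the state is a boosted KMS state up to a small
relative entropy density. The heat current takes its hydrodynamic value, which
stays strictly above the free one however weak the interaction is.\par}

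\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

When two semi-infinite reservoirs at different temperatures are joined, the
region around the contact is expected to settle into a non-equilibrium steady
state (NESS). In a relativistic theory the energy current is the density of
momentum, so the NESS can carry a current. If energy and momentum are the only
conserved quantities, the NESS should be an equilibrium state in a moving frame,
with parameters fixed by hydrodynamics \cite{BDLS,CKY}.

For conformal QFT in two dimensions the NESS is known to be of this form
\cite{BD,HL}, because left- and right-movers decouple. For the massive free
Klein-Gordon field it is not. Doyon, Lucas, Schalm and Bhaseen \cite{DLSB} traced
this to the infinitely many conserved charges and argued that interactions
restore the hydrodynamic picture. Hack and Verch \cite{HV} examined this
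conjecture for the $\phi^4$ model in 1+3 dimensions. They constructed the NESS at
first order in the coupling and pointed out that a perturbative state is thermal
only if its zeroth order is. They left thermalisation to non-perturbative methods
or resummations.

The obstacle is to control hidden conservation laws at infinite time. The
derivation of the Euler equations in \cite{NY} assumes an ergodic hypothesis.
Doyon \cite{D22} proved that Euler-scale correlations project onto the space of
extensive conserved charges, but identifying this space in a non-integrable model
was left open, see also \cite{Amp}. The Euler limit in \cite{HH} concerns a
harmonic system, and kinetic results such as \cite{LS} cover bounded kinetic
times. We know of no massive relativistic QFT for which thermalisation of the
NESS has been proved, even in linear response.

In this work we give such a proof, up to an error which can be made as small as
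desired. Our models consist of $N$ scalar fields in 1+1 dimensions with a local
interaction of sine-Gordon type and generic coupling constants. The main result,
Theorem~\ref{thm_main}, compares the exact evolved state with the local Gibbs
state predicted by the Euler equations. Time is sent to infinity at fixed $N$ and
fixed coupling, and only afterwards are these parameters adjusted.

The proof has three steps. First, the conservation laws and the spectral theorem
reduce the statement for all late times to an upper bound on one response
function at one non-zero imaginary frequency. Secondly, this function is
determined by its values at the Matsubara frequencies. We control these by an
expansion which converges uniformly in $N$ and in the volume, and they tend to a
sum of ladder graphs. Thirdly, we continue the ladder sum to frequencies of order
$g^2$. There it becomes the resolvent of a linearised Boltzmann operator, whose
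kernel consists of energy and momentum.

Several ingredients come from earlier work. The first step is a quantitative form
of hydrodynamic projection \cite{D22}. The expansion adapts the Hamilton-Jacobi
method of Brydges and Kennedy \cite{BK}, with norms that do not depend on the
number of components. Random couplings and their melonic limit are borrowed from
SYK-type models \cite{MSW,BNT}. Equations of the limiting type were seen to
thermalise numerically in \cite{BC}. The formal passage from ladder graphs to the
Boltzmann equation is due to Eliashberg and Jeon \cite{El,Je}.

Section~\ref{sec_prel} introduces the models and linear response, and
Section~\ref{sec_free} recalls the free case. The main theorem is stated and
proved in Section~\ref{sec_int}, and its consequences and limitations are
discussed in Section~\ref{sec_prop}. The longer estimates are given in three
appendices.

\section{Preliminaries}\label{sec_prel}

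\subsection{The models}

We fix a smooth probability density $\nu$ on $\bR$ which is positive on $(1,16)$
and zero elsewhere, and let $m_i^2$ be its $i/(N+1)$-quantile. We consider
$N\ge6$ real fields $\phi_i$ with masses $m_i$, momenta $\pi_i$ and Fock
Hamiltonian $H_0$ on a circle of length $L\ge8$. Let
$$Y(\phi)\doteq\sum_{i<j<l}Y_{ijl}\,\phi_i\phi_j\phi_l ,$$
where the $Y_{ijl}$ are independent centred Gaussian variables of variance
$2/N^2$. They are drawn once and are then ordinary coupling constants. Let
$\Omega_N$ be the event that $|Y(\phi)|\le C_0|\phi|^3/\sqrt N$ for all
$\phi\in\bR^N$. For a suitable $C_0$ its probability tends to one, by the
Gaussian tail bound applied on a net of the unit sphere. We always assume that
$\Omega_N$ holds. The potential is
\begin{equation}\label{eq_v}
v(\phi)\doteq Y(\phi)\Lambda_N(|\phi|),\qquad
\Lambda_N(r)\doteq\int_{-1}^1\cos(rx)\,w_N(x)\,dx ,
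\end{equation}
with $w_N$ the probability density proportional to $(1-x^2)^{(N+3)/2}$. The
envelope $\Lambda_N$ makes $v$ bounded, and
$\Lambda_N(\sqrt{N\sigma})\to e^{-\sigma/2}$. Since $Y$ is a harmonic cubic, the
Funk-Hecke formula gives
$v(\phi)=\int_{|\alpha|=1}e^{i\alpha\cdot\phi}d\varsigma(\alpha)$ with a finite
measure $\varsigma$. In particular $\nabla^2v=-v$, so that Wick ordering is
multiplicative. With $\phi_R$ the field restricted to momenta $|p|\le R$, we set
\begin{equation}\label{eq_V}
V(x)\doteq\lim_{R\to\infty}e^{c_R/2}v(\phi_R(x))
=\int d\varsigma(\alpha)\,e^{-\alpha\cdot D\alpha/2}:\!e^{i\alpha\cdot\phi(x)}\!:\,,
\qquad c_R\doteq\int_{-R}^R\frac{dp}{4\pi\sqrt{p^2+16}} .
\end{equation}
Here $D\ge0$ is the finite diagonal matrix
$\lim_R(\la\phi_{i,R}^2\ra-c_R)$. This is a trigonometric interaction in the
sense of constructive QFT \cite{FS,AHK}. It is local, and the field equation
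$(\Box+m_i^2)\phi_i+g:\!\partial_iv(\phi)\!:\;=0$ is Lorentz invariant.

\subsection{The stress-energy tensor}

We write $X(f)=\int fX\,dx$ for smeared fields, and define
$$K\doteq\tfrac12\sum_i:\!\pi_i^2+\phi_i'^2\!:\,,\qquad
B\doteq\sum_im_i^2:\!\phi_i^2\!:\,,\qquad Q\doteq\sum_i:\!\phi_i^2\!:\,,$$
$$T^{00}\doteq K+\tfrac12B+gV,\qquad T^{01}\doteq-\sum_i:\!\pi_i\phi_i'\!:\,,\qquad
T^{11}\doteq K-\tfrac12B-(1-\Delta_V)gV,$$
with $\Delta_K=2$, $\Delta_B=0$, $\Delta_V=1/4\pi$. The trace is
$\Theta\doteq T^{00}-T^{11}=B+(2-\Delta_V)gV$.

\begin{proposition}\label{prop_T}
For smooth $f$, the operators $K(f)$, $B(f)$, $T^{01}(f)$ are $H_0$-bounded and
$V(f)$ is $H_0^{1/2}$-bounded. Hence $H\doteq T^{00}(1)$ is self-adjoint on the
domain of $H_0$ and $e^{-\beta H}$ is of trace class. As forms on this domain,
\begin{gather}
i[H,T^{00}(f)]=T^{01}(f'),\qquad i[H,T^{01}(f)]=T^{11}(f'),\label{eq_cons}\\
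i[T^{01}(h),X(f)]=X\big(hf'+(1-\Delta_X)h'f\big)+c_X(h,f),\qquad X=K,B,V,
\label{eq_diff}
\end{gather}
where the numbers $c_X(h,f)$ do not depend on $g$.
\end{proposition}
\begin{proof} See Appendix~\ref{app_T}.\end{proof}

\subsection{Local Gibbs states and linear response}

We fix $\beta>0$ and let $\omega_\beta$ be the Gibbs state of $H$. Constants $C$,
including those implicit in $\lesssim$ and $O(\cdot)$, may depend on $\beta$,
$\nu$ and the temperature profile chosen below. Outside Appendix~\ref{app_T} they
do not depend on $N$, $L$ or $g$. The Bogoliubov scalar product and its norm are
$$\la A;A'\ra\doteq\frac1\beta\int_0^\beta
\omega_\beta\big(A^*e^{-\tau H}A'e^{\tau H}\big)d\tau
-\omega_\beta(A^*)\omega_\beta(A'),\qquad \|A\|^2\doteq\la A;A\ra .$$
The norm is finite if $A$ and $A^*$ are $H$-bounded. In an eigenbasis of $H$ one
sees that $\mL\doteq[H,\,\cdot\,]$ is self-adjoint for this product, that
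$U_t\doteq e^{it\mL}$ is the time evolution, and that
\begin{equation}\label{eq_kubo}
\beta\la\mL A;A'\ra=\omega_\beta([A^*,A']).
\end{equation}
For symmetric $H$-bounded $X$ and small $\delta$, let $\rho_\delta[X]$ be the
density matrix proportional to $e^{-\beta(H+\delta X)}$. Duhamel's formula gives,
with $S$ the relative entropy,
\begin{equation}\label{eq_lr}
\partial_\delta\Tr(\rho_\delta[X]A)\big|_{\delta=0}=-\beta\la X;A\ra,\qquad
S(\rho_\delta[X]\,|\,\rho_\delta[X'])=\tfrac12\beta^2\delta^2\|X-X'\|^2+o(\delta^2).
\end{equation}
For $k\in(2\pi/L)\bZ\setminus\{0\}$ we put $X_k\doteq(NL)^{-1/2}X(e^{ikx})$.
Modes with different $k$ are orthogonal. The modes of $T^{00}$, $T^{01}$,
$T^{11}$, $\Theta$ are denoted by $e_k$, $j_k$, $p_k$, $\theta_k$. By
\eqref{eq_cons},
\begin{equation}\label{eq_modes}
\mL e_k=kj_k,\qquad\mL j_k=kp_k,\qquad p_k=e_k-\theta_k .
\end{equation}

\section{NESS for linear models}\label{sec_free}

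With $\omega=\sqrt{p^2+m^2}$ and $n=(e^{\beta\omega}-1)^{-1}$, we define for
functions of $m$ and $p$
\begin{equation}\label{eq_sp}
(a,a')\doteq\int\nu(m^2)dm^2\int\frac{dp}{2\pi}\,n(1+n)\,\bar a\,a',\qquad
\chi\doteq(\omega,\omega),\qquad c^2\doteq\frac{(p,p)}{\chi}.
\end{equation}
Thus $c^2\in(0,1)$ is the derivative of the pressure of the free gas with respect
to its energy density, and $c$ is the thermodynamic speed of sound.

For $g=0$ the modes are explicit. Their number-preserving parts become, as
$k\to0$, sums of occupation numbers with the weights $\omega$ for $e_k$, $p$ for
$j_k$, and $\fb\doteq m^2/\omega$ for $\theta_k$. The pair creation parts of
$e_k$ and $j_k$ vanish in this limit. Hence, as $(L,k)\to(\infty,0)$ and then
$N\to\infty$,
\begin{equation}\label{eq_free}
\|e_k\|^2\to\chi,\qquad\|j_k\|^2\to c^2\chi,\qquad
\la\theta_k;e_k\ra\to(\fb,\omega)=(1-c^2)\chi .
\end{equation}
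The same explicit kernels give $\|e_k\|+\|j_k\|\le C(1+k^2)$ for all $k$.

In the free NESS each right-mover keeps the temperature of the left reservoir,
and vice versa \cite{DLSB,HV}. For inverse temperatures $\beta(1\mp\delta/2)$ and
large $N$, the heat current per component is therefore
$J_{\rm free}\delta+O(\delta^2)$, where
\begin{equation}\label{eq_Jfree}
J_{\rm free}=\tfrac12\beta\,(|p|,\omega)<\tfrac12\beta c\chi
\end{equation}
by the Cauchy-Schwarz inequality.

\section{NESS for interacting models}\label{sec_int}

\subsection{The initial state and the main result}

Let $f$ be smooth and real, with $f=-\frac12$ for $x\le-1$ and $f=\frac12$ for
$x\ge1$. We restrict it to $|x|\le L/4$ and extend it to the circle by
$f(x+L/2)=-f(x)$. The initial state is $\rho_\delta[T^{00}(f)]$, the local Gibbs
state with inverse temperature $\beta(1+\delta f(x))$, cf.\ \cite{GLM}. It
describes two reservoirs with contacts at $0$ and $L/2$. At time $t$ it has
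become $\rho_\delta[X_t]$, where
$$X_t\doteq U_{-t}T^{00}(f).$$
The linearised Euler equations predict instead $\rho_\delta[X_t^\hyd]$, where
$$X^\hyd_t\doteq T^{00}\Big(\frac{f(\cdot+ct)+f(\cdot-ct)}2\Big)
-T^{01}\Big(\frac{f(\cdot+ct)-f(\cdot-ct)}{2c}\Big).$$
For $L\gg t$ this state describes the unchanged reservoirs beyond two fronts at
$x=\pm ct$. In the region $|x|<ct-1$ the density of its generator is
\begin{equation}\label{eq_boost}
\beta\Big(T^{00}-\frac\delta{2c}T^{01}\Big),
\end{equation}
which is that of the KMS state boosted to the velocity $\delta/2c$.

\begin{theorem}\label{thm_main}
For every $\beta>0$ and $\varepsilon>0$ there is $g_0>0$ with the following
property. Let $0<g<g_0$. With probability tending to one as $N\to\infty$, the
couplings $Y$ are such that for some $t_*$ and $L_*$
\begin{equation}\label{eq_main}
\|X_t-X_t^\hyd\|^2\le\varepsilon Nt\qquad\text{for all }t\ge t_*,\ L\ge L_* .
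\end{equation}
\end{theorem}

By \eqref{eq_lr}, the relative entropy between the true and the hydrodynamic
state is at most $\frac12\beta^2\varepsilon Nt\,\delta^2$ at leading order in
$\delta$. For comparison, the relative entropy between the hydrodynamic and the
initial state is of order $Nt\,\delta^2$. The theorem is proved in
Section~\ref{sec_conv}.

\subsection{Relaxation of the pressure}

The deviation of the pressure from the equation of state is
$$r_k\doteq c^2e_k-p_k=\theta_k-(1-c^2)e_k .$$
We shall show that its slowly varying part is small. Let
$(X_1,X_2,X_3)\doteq(B/2,Q/2,V)$ and define, for $\Re\eta>0$,
$$\Pi_{ab}(\eta)\doteq\beta\Big\la X_{a,k};\frac{\mL^2}{\mL^2+\eta^2}X_{b,k}\Big\ra,
\qquad\Pi^\st_{ab}\doteq\beta\la X_{a,k};X_{b,k}\ra .$$
By a Matsubara frequency we mean a positive multiple $\lambda$ of $2\pi/\beta$.

\begin{proposition}\label{prop_euclid}
There is $g_1>0$ such that the following holds for $0<g\le g_1$.
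\begin{itemize}
\item[(1)] $|\Pi^\st_{ab}|\le C$. The quantities $\Pi^\st_{11}$, $\|e_k\|^2$,
$\|j_k\|^2$ and $\la\theta_k;e_k\ra$ differ from their values at $g=0$ by at most
$Cg$.
\item[(2)] $\Pi^\st_{ab}$ and $\Pi_{ab}(\lambda)$ converge as
$(L,k)\to(\infty,0)$. As $N\to\infty$, the limits converge in probability to
non-random numbers $\Pi^{\infty,\st}_{ab}$ and $\Pi^\infty_{ab}(\lambda)$.
\item[(3)] There are numbers $\gamma$, $\mu_0$ with $0<\gamma\le Cg^2$ and
$|\mu_0|\le C\gamma$ such that, at all Matsubara frequencies,
\begin{equation}\label{eq_schur}
\Pi^\infty_{11}=\Pi^0+w^{\sf T}M^{-1}w,\quad
w=\begin{pmatrix}\Pi^\infty_{12}\\ \frac g2\Pi^\infty_{13}\end{pmatrix},\quad
M=\begin{pmatrix}\Pi^\infty_{22}&\frac12+\frac g2\Pi^\infty_{23}\\
\frac12+\frac g2\Pi^\infty_{23}&\frac14(g^2\Pi^\infty_{33}+\mu_0)\end{pmatrix}.
\end{equation}
Here $\Pi^0$ is the ladder sum \eqref{eq_Pi0} with parameters $\gamma$, $\mu_0$.
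\end{itemize}
\end{proposition}
\begin{proof} See Appendix~\ref{app_E}.\end{proof}

To describe the ladder sum, we write $q=(E,p)\in\bR^2$, $s=E^2-p^2$,
$\sh=\sinh(\beta E/2)$ and
$$W_0(q)\doteq\frac{\nu(s)}{4\pi|\sh|}.$$
We identify functions of $(m,p)$ with odd functions of $q$ on $\{1<s<16\}$, by
setting $E=\omega$ on the forward half. Then \eqref{eq_sp} reads
$(h,h')=\frac12\int d^2q\,W_0E\sh^{-1}\bar hh'$, and $\fb=s/E$. The linearised
collision operator for decay and fusion is
\begin{equation}\label{eq_coll}
(\mC h)(q)\doteq\frac{4\pi^2\sh}E\int d^2q_1\,W_0(q_1)W_0(q-q_1)
\big[h(q)-h(q_1)-h(q-q_1)\big].
\end{equation}

\begin{proposition}\label{prop_kin}
There is $\kappa_0$ such that, for small $\gamma$ and $|\mu_0|\le C\gamma$,
$\Pi^0$ extends from the Matsubara frequencies to a bounded analytic function on
$\Re\eta>\kappa_0\gamma$. For real $\kappa>\kappa_0$,
$$\lim_{\gamma\to0}\Pi^0(\kappa\gamma)
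=\Pi_{\rm free}-\frac\beta4\Big(\fb,\frac\kappa{\kappa+\mC}\fb\Big),$$
where $\Pi_{\rm free}$ is the value of $\Pi_{11}^{\infty,\st}$ at $g=0$.
\end{proposition}
\begin{proof} See Appendix~\ref{app_L}.\end{proof}

\begin{proposition}\label{prop_kernel}
$\mC$ is bounded and non-negative, and its kernel is spanned by $E$ and $p$.
\end{proposition}
\begin{proof}
The loss rate $\Gamma\doteq4\pi^2\sh E^{-1}\,W_0*W_0$ is bounded on $\{1<s<16\}$
by Lemma~\ref{lem_conv}. Symmetrising, we find
$$(h,\mC h)=\frac{2\pi^2}3\int_{q_1+q_2+q_3=0}W_0(q_1)W_0(q_2)W_0(q_3)\,
|h(q_1)+h(q_2)+h(q_3)|^2,$$
so $0\le\mC\le3\sup\Gamma$. If $\mC h=0$, then $h(q_1)+h(q_2)=h(q_1+q_2)$ almost
everywhere on the open set where all three vectors are future-directed with
masses in $(1,4)$. We differentiate in the sense of distributions.
Differentiating once in $q_1$ and once in $q_2$ shows that $h$ is affine on the
connected set of masses in $(2,4)$. Differentiating only in $q_1$ shows that $h$
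has the same gradient on the set of masses in $(1,3)$. These sets overlap, so $h$
is affine on the whole forward half. The functional equation forces the constant
term to vanish.
\end{proof}

\begin{theorem}\label{thm_relax}
For every $\varepsilon>0$ there is $g_0>0$ such that for $0<g<g_0$ there is
$\eta>0$ for which, with probability tending to one as $N\to\infty$,
$$\limsup_{(L,k)\to(\infty,0)}\big\|\eta(\eta+i\mL)^{-1}r_k\big\|<\varepsilon .$$
\end{theorem}
\begin{proof}
By the spectral theorem and Proposition~\ref{prop_euclid}(1), $\Pi_{ab}$ is
analytic on $\Re\eta>0$. It is bounded by $C(1+|\eta|/\Re\eta)$ there, and by $C$
for real $\eta$. The functions with these properties form a compact set for
locally uniform convergence. We use Carlson's theorem in the following form: a
polynomially bounded analytic function on a right half-plane which vanishes at
all large Matsubara frequencies is zero. Within our compact set, convergence at
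the Matsubara frequencies therefore implies convergence everywhere. Hence
Proposition~\ref{prop_euclid}(2) holds for every $\eta$ with $\Re\eta>0$, and the
limits $\Pi^\infty_{ab}(\eta)$ obey the same bounds.

We multiply \eqref{eq_schur} by $\det M$ and apply Carlson's theorem and the
identity theorem. This extends the multiplied identity to
$\Re\eta>\kappa_0\gamma$. For real $\eta$ we have $\det M=-\frac14+O(g)$,
$M_{22}=O(g^2)$ and $w_2=O(g)$. Thus $\Pi^\infty_{11}(\eta)=\Pi^0(\eta)+O(g)$
uniformly in real $\eta>\kappa_0\gamma$. Now consider
$$\Phi_g(\kappa)\doteq\frac4\beta
\big(\Pi^{\infty,\st}_{11}-\Pi^\infty_{11}(\kappa\gamma)\big).$$
These functions are analytic on $\Re\kappa>0$ and locally bounded, uniformly in
$g$. For real $\kappa>\kappa_0$ they converge to
$(\fb,\kappa(\kappa+\mC)^{-1}\fb)$ as $g\to0$, by Proposition~\ref{prop_kin}. By
Vitali's theorem the same holds for every $\kappa>0$. As $\fb$ is orthogonal to
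$p$, Proposition~\ref{prop_kernel} gives
\begin{equation}\label{eq_Phi}
\lim_{\kappa\to0}\lim_{g\to0}\Phi_g(\kappa)=\frac{(\fb,\omega)^2}{(\omega,\omega)}
=(1-c^2)^2\chi .
\end{equation}

Let $\eta=\kappa\gamma$ and $R_\eta\doteq\eta^2(\eta^2+\mL^2)^{-1}$. We have
$\|\theta_k-B_k\|\le Cg$, and $\|(1-R_\eta)e_k\|\le|k|\,\|j_k\|/\eta$ by
\eqref{eq_modes}. Therefore
\begin{align*}
\|\eta(\eta+i\mL)^{-1}r_k\|^2=\la r_k;R_\eta r_k\ra
={}&\la B_k;R_\eta B_k\ra-2(1-c^2)\Re\la\theta_k;e_k\ra\\
&+(1-c^2)^2\|e_k\|^2+O(g)+O(|k|/\eta).
\end{align*}
We let $(L,k)\to(\infty,0)$ and then $N\to\infty$. The first term tends to
$\Phi_g(\kappa)$. By \eqref{eq_free} and Proposition~\ref{prop_euclid}(1), the
remaining terms give $-(1-c^2)^2\chi+O(g)$. By \eqref{eq_Phi} the sum is less
than $\varepsilon^2$ if we first choose $\kappa$ and then $g$ small enough.
\end{proof}

\subsection{Convergence to a boosted KMS state}\label{sec_conv}

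\begin{proof}[Proof of Theorem~\ref{thm_main}]
We apply Theorem~\ref{thm_relax} with a small $\varepsilon'$. It provides $\eta$,
$L_*$ and $k_0\le\min(1,\eta)$ such that
$\|\eta(\eta+i\mL)^{-1}r_k\|\le\varepsilon'$ for $L\ge L_*$ and $|k|\le k_0$. Let
$u_k^\pm\doteq e_k\pm j_k/c$. By \eqref{eq_modes},
$\mL u^\pm_k=\pm cku^\pm_k\mp(k/c)r_k$, and so
$$d_k^\pm(t)\doteq U_{-t}u_k^\pm-e^{\mp ickt}u_k^\pm
=\pm\frac{ik}c\,e^{\mp ickt}\int_0^te^{-it'(\mL\mp ck)}r_k\,dt' .$$
For $t\ge2/\eta$, $|k|\le k_0$ and any real $E$,
$$\Big|\int_0^te^{-it'(E\mp ck)}dt'\Big|
\le\min\Big(t,\frac2{|E\mp ck|}\Big)\le\frac{6t\,\eta}{|\eta+iE|}.$$
The spectral theorem gives $\|d_k^\pm(t)\|\le C\min(\varepsilon'|k|t,1)$ for
these $k$. For all other $k$, unitarity gives $\|d^\pm_k(t)\|\le C(1+k^2)$.

We write $f(x)=L^{-1}\sum_k\hat f_ke^{ikx}$. Then $\hat f_0=0$, and $k\hat f_k$
decays rapidly, uniformly in $L$. Moreover
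$X_t-X_t^\hyd=\frac12(N/L)^{1/2}\sum_k\hat f_k\,(d_k^+(t)+d_k^-(t))$. Hence
$$\|X_t-X_t^\hyd\|^2\le CN\int_0^\infty\frac{dk}{k^2}\min(\varepsilon'kt,1)^2
+\frac{CN}{k_0}\le CN\Big(\varepsilon't+\frac1{k_0}\Big).$$
Taking $\varepsilon'$ small and $t_*$ large proves \eqref{eq_main}.
\end{proof}

\section{Properties of the NESS}\label{sec_prop}

\subsection{Observables and the heat current}

By \eqref{eq_lr} and \eqref{eq_main}, the linear responses of any observable $A$
in the true and in the hydrodynamic state differ by at most
$\beta\sqrt{\varepsilon Nt}\,\|A\|$. Smooth averages per component of
$T^{\mu\nu}$, $B$, $Q$ or $V$ over a region of length proportional to $t$ have
norm $O((Nt)^{-1/2})$. Their responses are thus hydrodynamic up to
$O(\sqrt\varepsilon)$.

The energy of the cold reservoir is $T^{00}(f)+H/2$. Since there are two
contacts, the time-averaged heat current through one of them, per component and
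per unit of $\delta$, is
$$J(t)\doteq\frac1{2Nt}\,\partial_\delta
\Tr\big[(\rho_\delta[X_t]-\rho_\delta[X_0])\,T^{00}(f)\big]\Big|_{\delta=0}.$$

\begin{corollary}\label{cor_J}
For every $\varepsilon>0$ and all sufficiently small $g>0$, with probability
tending to one as $N\to\infty$,
$$\limsup_{t\to\infty}\,\limsup_{L\to\infty}\,
\big|J(t)-\tfrac12\beta c\chi\big|\le\varepsilon .$$
\end{corollary}
\begin{proof}
By \eqref{eq_lr} and unitarity, $J(t)=\beta\|X_t-X_0\|^2/(4Nt)$. By
Theorem~\ref{thm_main} we may replace $X_t$ by $X_t^\hyd$ at the cost of a small
error. The product $\la e_k;j_k\ra=\la e_k;\mL e_k\ra/k$ is real, so
$$\|X_t^\hyd-X_0\|^2=\frac NL\sum_k|\hat f_k|^2
\Big[(1-\cos ckt)^2\|e_k\|^2+\frac{\sin^2ckt}{c^2}\|j_k\|^2\Big].$$
Wave numbers bounded away from zero contribute $O(N)$. For small $k$, the bracket
equals $2\chi(1-\cos ckt)$ up to a small relative error, by \eqref{eq_free} and
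Proposition~\ref{prop_euclid}(1). Finally, for $L\gg t$,
$$\frac2L\sum_k|\hat f_k|^2(1-\cos ckt)=\int|f(x+ct)-f(x)|^2dx=2ct+O(1).
\qedhere$$
\end{proof}

The pressures per component of the two reservoirs differ by
$\beta c^2\chi\,\delta$ at leading order in $\delta$ and $g$. The current is thus
the pressure difference divided by twice the speed of sound. This is the value
derived in \cite{D15} under the assumption of local thermalisation. By
\eqref{eq_Jfree} it is strictly larger than the free current. In particular the
limits $t\to\infty$ and $g\to0$ do not commute, which agrees with the finding of
\cite{HV} that thermalisation is invisible in perturbation theory.

\subsection{Scope of the results}

Our results are of first order in the temperature difference, since $\delta\to0$
is taken before $t\to\infty$. At fixed $g$ and $N$ the error is small, but we do
not prove that it vanishes, and the thresholds for $g$ and $N$ are not explicit.
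The theorem concerns the models of Section~\ref{sec_prel}. It says nothing about
a single field, or about the $\phi^4$ model in 1+3 dimensions, for which no
non-trivial non-perturbative construction is available.

\appendix

\section{The stress-energy tensor}\label{app_T}

We prove Proposition~\ref{prop_T}. Here $N$ and $L$ are fixed. The quadratic
operators have number-preserving parts of order $\omega$ and square summable pair
kernels. They are therefore $H_0$-bounded, and they satisfy \eqref{eq_cons} and
\eqref{eq_diff} for $g=0$ by the usual free computation. Let
\begin{equation}\label{eq_a}
a_t\doteq\exp\Big(\frac12\int_t^\infty\frac{e^{-16t'}}{4\pi t'}dt'\Big),\qquad
1\le a_t\le C(1+t^{-1/8\pi}).
\end{equation}
We decompose the time-zero covariance into scales by
$(2\omega)^{-1}=\int_0^\infty(4\pi t)^{-1/2}e^{-t\omega^2}dt$. The variance
density of each component at scale $t$ is at least $e^{-16t}/4\pi t$, and
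$\nabla^2v=-v$. Conditioning $V(x)$ on the scales larger than $t$ therefore gives
$a_t$ times a Gaussian average of translates of $v$. As $\nabla v$ is bounded,
the resulting martingale for $V(f)$ has quadratic variation at most
$C\int a_t^2\,t^{-1/2}e^{-t}dt<\infty$. So $e^{\epsilon V(f)^2}$ is integrable
for real $f$ and some $\epsilon>0$. The logarithmic Sobolev inequality \cite{Gr}
implies $F\le H_0+\frac12\log\bE\,e^{2F}$ for real multiplication operators $F$.
Hence $V(f)^2\le C(H_0+1)$.

By these bounds it suffices to check the commutators for trigonometric
polynomials $f$, $h$, between vectors with finitely many particles in finitely
many modes. Let $V_R$ be the conditional expectation of $V$ given the modes
$|p|\le R$. Then $V_R(f)\to V(f)$ on such vectors.

In $i[H,T^{00}(f)]$, the commutator of $V(1)$ with $V(f)$ vanishes. The two cross
terms are the limits of $g\int f:\!\nabla V_R\cdot\pi_R\!:$ and
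$-g\int:\!\nabla V_R\cdot(f\pi)_R\!:$. Their matrix elements cancel for large
$R$. This proves the first identity in \eqref{eq_cons}.

Next, $i[T^{01}(h),V_R(x)]=-\nabla V_R(x)\cdot(h\phi')_R(x)$. For $h=e^{ikx}$,
normal ordering this product produces the contraction
$$\la\phi_{i,R}(x)\,(h\phi_i')_R(x)\ra
=\frac{e^{ikx}}L\sum_{|p|,|p+k|\le R}\frac{ip}{2\omega}\;\longrightarrow\;
-\frac{h'(x)}{4\pi}.$$
Using $\nabla^2v=-v$, we obtain $i[T^{01}(h),V]=-hV'-h'V/4\pi$, which is
\eqref{eq_diff} for $V$. The second identity in \eqref{eq_cons} is
\eqref{eq_diff} with $f=1$.\qed

\section{Euclidean correlation functions}\label{app_E}

We prove Proposition~\ref{prop_euclid}. By the Feynman-Kac formula \cite{HK}, the
Gibbs state is described on the torus of sides $\beta$ and $L$ by the weight
$e^{-g\int V}$. The Gaussian reference measure has the diagonal covariance
$\sC=\int_0^\infty\dot\sC_tdt$, where $\dot\sC_{t,i}$ is $e^{-tm_i^2}$ times the
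heat kernel of the torus. Let $\la X_a;X_b\ra_E$ be the Euclidean truncated
two-point function. It is even in $\tau$, and expanding in an eigenbasis of $H$
gives
\begin{equation}\label{eq_mats}
\Pi_{ab}(\lambda)=\frac1N\int d\tau\,dx\;e^{i\lambda\tau+ikx}
\la X_a(0);X_b(\tau,x)\ra_E .
\end{equation}
For $\lambda=0$ the right-hand side is $\Pi^\st_{ab}$.

\subsection{An expansion which is uniform in $N$}

For tensors we use the injective norm, i.e.\ the supremum of the associated
multilinear form over unit vectors. It is submultiplicative under the contraction
of one pair of indices between two tensors. We first show that
\begin{equation}\label{eq_dv}
\sup_{\phi\in\bR^N}\|\nabla^lv(\phi)\|\le C\,e^l\,l!\,N^{1-l/2}.
\end{equation}
Let $\zeta\in\mathbb C^N$ with $|\Im\zeta|\le\sqrt N$, and let
$r^2=\zeta\cdot\zeta$. Then $|\Im r|\le\sqrt N$ and $|\zeta|^2\le|r|^2+2N$. We
substitute $x=y/\sqrt N$ in \eqref{eq_v}. The rescaled density and its first
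three derivatives are bounded by $C(1+|y|)^3e^{-y^2/4}$. Three partial
integrations give $|\Lambda_N(r)|\le C(1+|r|/\sqrt N)^{-3}$. By polarisation,
$|Y(\zeta)|\le C|\zeta|^3/\sqrt N$ on $\Omega_N$. Thus $|v(\zeta)|\le CN$, and
Cauchy's estimate on polydiscs of radius $\sqrt N/l$ gives \eqref{eq_dv}.

\begin{lemma}\label{lem_exp}
There is $g_1>0$ such that the following quantities are analytic and bounded in
$|g|\le g_1$, uniformly in $N$, $L$ and locally uniformly in $\beta$:
$$\frac1{NL}\log\bE\,e^{-g\int V},\qquad\frac1N\la X_a\ra_E,\qquad
\frac1N\la X_a(0);X_b(\cdot)\ra_E\in L^1(e^{|x|/4}d\tau dx).$$
The right-hand side of \eqref{eq_mats} converges as $(L,k)\to(\infty,0)$.
\end{lemma}
\begin{proof}
We regularise by keeping only the scales $t\ge t_0$ and replacing $V$ by
$a_{t_0}v(\phi)$. We also allow $g$ to depend on the Euclidean point. Let
$P_{t',t}$ be the Gaussian average over the scales in $(t',t)$, and let
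$e^{-\mathcal U_t}\doteq P_{t_0,t}\exp(-a_{t_0}\int gv(\phi))$. As a power series
in $g$, $\mathcal U_t$ satisfies
\begin{equation}\label{eq_pol}
\mathcal U_t=P_{t_0,t}\,\mathcal U_{t_0}-\frac12\int_{t_0}^t
P_{t',t}\big(\nabla\mathcal U_{t'},\dot\sC_{t'}\nabla\mathcal U_{t'}\big)dt' .
\end{equation}
Iteration writes its $n$-th order as $\int g(x_1)\cdots g(x_n)\,u_{n,t}$. Here
$u_{n,t}$ is a sum over trees, and depends on the points $x_j$ and on the vectors
$\phi(x_j)\in\bR^N$. Let $\nabla_j$ be the gradient in the $j$-th vector and $d$
the spatial diameter of the points. We define
$$\|u\|_\varrho\doteq\int dx_2\cdots dx_n\,e^{d/2}\sum_{l\ge0}
\frac{\varrho^l}{l!}N^{l/2-1}\sum_{j_1,\dots,j_l}\sup_\phi
\|\nabla_{j_1}\cdots\nabla_{j_l}u\| .$$
Gaussian averages do not increase this norm. As in Appendix~\ref{app_T}, the
linear term is $a_t$ times a Gaussian average of $v$. So
$\|u_{1,t}\|_\varrho\le a_tA(\varrho)$ with $A(\varrho)=C/(1-e\varrho)$, by
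\eqref{eq_dv}.

The quadratic term in \eqref{eq_pol} contracts one pair of indices. In Leibniz'
rule the powers of $N$ match, because
$\frac l2-1=(\frac{l'+1}2-1)+(\frac{l-l'+1}2-1)$. Moreover
$\int e^{|x|/2}\max_i\dot\sC_{t,i}\le b_t\doteq2e^{-3t/4}$. Therefore
$\mathcal M_t\doteq\sum_n|g|^n\|u_{n,t}\|_\varrho$ satisfies, coefficient by
coefficient,
$$\mathcal M_t\le|g|a_tA+\frac12\int_{t_0}^tb_{t'}
(\partial_\varrho\mathcal M_{t'})^2dt' .$$
Since $a_t\ge1$, the series $\mathcal M_t/a_t$ is majorised by the solution of
$\partial_T\mathsf m=\frac12(\partial_\varrho\mathsf m)^2$ with
$\mathsf m|_{T=0}=|g|A$, taken at $T=\int_0^\infty b_ta_t^2dt<\infty$. By the
Cauchy-Kowalevski theorem and scaling, this solution is analytic for small
$|g|T$ and small $\varrho$. The bound is independent of $N$, $L$, $\beta$, $t_0$.

Each $u_{n,\infty}$ converges as $t_0\to0$, uniformly in $N$ and $L$, with a
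slightly smaller $\varrho$. Indeed, tree lines with $t<t_0$ contribute a tail of
the convergent integral $T$. The only other change is an additional Gaussian
average of variance $O(t_0)$ in the linear term. It changes a function $u$ by at
most $Ct_0N\|\nabla^2u\|$, and similarly for its derivatives. The regularised
interaction converges in $L^2$ to the integral of \eqref{eq_V}. The bound for the
coupling $2g$ gives uniform integrability of the weights, so the limit is the
measure of our model.

Insertions of $V$ are derivatives with respect to $g(x)$. For a polynomial $F$,
Gaussian integration by parts gives
$\bE[:\!F\!:e^{-\int gV}]=F(\sC\nabla)e^{-\mathcal U_\infty}|_{\phi=0}$. The
cumulants involving $B$ and $Q$ are therefore finite sums of connected graphs.
Their vertices are derivatives of $\mathcal U_\infty$, and they have at most four
propagators. Consider a graph with $n_1\ge1$ such vertices and $n_2$ contracted
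pairs of derivatives. The norms of the vertices contribute $N^{n_1-n_2}$. The
contractions along a spanning tree cost no power of $N$, and each of the other
$n_2-n_1+1$ costs at most $N$. The graph is thus $O(N)$, as is the free term. Its
position integrals are bounded by H\"older's inequality, because
$e^{|x|/2}\max_i\sC_i$ is bounded in every $L^l$ with $l<\infty$.

The limit $L\to\infty$ exists term by term, by dominated convergence, and the
exponential weight gives continuity in $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_euclid}(1)]
The statements on $\Pi^\st$ follow from Lemma~\ref{lem_exp}. They imply that
$\|\theta_k\|^2$ is within $Cg$ of its free value. Since $v$ is odd, the
logarithm of the partition function differs from the free one by $O(g^2NL)$. It
is convex in $\beta$, so $\omega_\beta(H)/NL$ is within $Cg$ of its free value.
By Lemma~\ref{lem_exp} the same is true for $B(1)$ and $gV(1)$, and hence for
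$K(1)$. From \eqref{eq_kubo}, \eqref{eq_modes} and \eqref{eq_diff} we obtain
$$\beta\la p_k;X_k\ra=\Delta_X\,\frac{\omega_\beta(X(1))}{NL}
+(\text{a number independent of }g),\qquad X=K,B,V,$$
where the number is zero for $V$. This controls $\la p_k;e_k\ra$ and
$\la p_k;\theta_k\ra$. It remains to use $\|j_k\|^2=\la p_k;e_k\ra$, which
follows from \eqref{eq_modes}, and $e_k=p_k+\theta_k$.
\end{proof}

\subsection{The limit of many components}

We work on the cylinder $L=\infty$ and use the weight
$\exp(-\int(bB/2+\mu Q/2+gV))$ with position-dependent sources $b,\mu,g$. The
functions $\Pi_{ab}$ are the Hessian of $N^{-1}\log Z$ with respect to these
sources. By Lemma~\ref{lem_exp} it is enough to find the limit of each Taylor
coefficient at a fixed cutoff $t_0$.

We may replace $\Lambda_N$ by its Taylor polynomial of degree $n_0$ in
$|\phi|^2/N$. Indeed, the Taylor coefficients are dominated by those of
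$e^{|\phi|^2/2N}$. The $l$-th derivative of the resulting error in $v$ is thus at
most $C_l2^{-n_0}N^{1-l/2}e^{C|\phi|^2/N}$. At fixed $t_0$, the last factor has
Gaussian moments which are bounded as $N\to\infty$. The tree terms of
\eqref{eq_pol} are multilinear in $v$, so each coefficient changes by
$O(2^{-n_0})$, uniformly in large $N$.

Each coefficient is now a finite sum of connected Feynman graphs. Its mean over
$Y$ is obtained by pairing the interaction vertices. Up to the exclusion of equal
indices, a pair at $x,y$ gives $\frac N3(\phi(x)\cdot\phi(y)/N)^3$ times the two
envelopes. We call such a pair, or a source vertex, a cell. A cell containing $d$
scalar products of fields carries the factor $N^{1-d}$. The propagators join the
scalar products into index loops. Each loop gives $N$ times an average over the
masses, which converges to an integral with density $\nu$.

Cells and loops are the vertices of a connected bipartite graph, whose edges are
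the scalar products. The total power of $N$ is its number of vertices minus its
number of edges. This is at most one, with equality exactly for trees. For trees,
the exclusion of equal indices is a relative error $O(1/N)$. Every tree comes
from a connected Feynman graph, because the branch attached to
$\phi(x)\cdot\phi(y)$ connects $x$ to $y$, by induction from the leaves. The same
count applies to two Feynman graphs joined by a pairing. It shows that the
variance of each coefficient of $N^{-1}\log Z$ is $O(1/N)$.

The coefficients therefore converge in probability to those of the sum $F$ of all
trees. A sum of trees is the critical value of the corresponding action, since
the sums of rooted trees solve its critical point equations. For constant
envelope and coupling $\fg(x)$ it is
$$F^0(b,\mu,\fg)=\crit_{G,\Sigma}\Big[-\frac12\int\nu\,
\Tr\log\big(1+\sC_m(m^2b+\mu-\Sigma)\big)-\frac12\Tr\Sigma G
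+\frac16\iint\fg(x)\fg(y)G(x,y)^3\Big],$$
up to Wick subtractions which are linear in $b$ and $\mu$. We choose these such
that $\sigma(x)\doteq-2\,\delta F^0/\delta\mu(x)=G(x,x)-2\log a_{t_0}$. Each
coefficient depends only on finitely many derivatives of the envelope, so we may
let $n_0\to\infty$. The envelope then multiplies the coupling by
$e^{-\sigma/2}$, and we obtain
$$F(b,\mu,g)=\crit_{\mu',\sigma}\Big[F^0(b,\mu+\mu',ge^{-\sigma/2})
+\frac12\int\mu'\sigma\Big].$$
The coefficients are finite sums of integrals with logarithmic singularities, and
the cutoff $t_0$ can be removed in them. This proves
Proposition~\ref{prop_euclid}(2).

At the critical point, $\sigma=-2\,\delta F/\delta\mu$ and
$\mu'=g\,\delta F/\delta g$. The last relation can therefore be inverted:
\begin{equation}\label{eq_inv}
F^0(b,\mu,\fg)=\crit_{\mu',\sigma}\Big[F(b,\mu+\mu',\fg e^{\sigma/2})
+\frac12\int\mu'\sigma\Big].
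\end{equation}
For $b=\mu=0$ and constant $g$, the arguments of $F^0$ are
$\fg=ge^{-\sigma_0/2}$ and $\mu_0=\frac13\fg^2\int G^3$. Here $\sigma_0$ is
bounded by Lemma~\ref{lem_exp}. We put $\gamma\doteq\fg^2$ and let $\Pi^0$ be the
Hessian of $F^0$ with respect to $b$. At frequency $\lambda$, the second-order
part of the bracket in \eqref{eq_inv} is
$$\tfrac12\,\Pi^\infty[(b,\mu',g\sigma/2)]+\tfrac18\mu_0\sigma^2
+\tfrac12\mu'\sigma,$$
where the variables now denote deviations. Eliminating $\mu'$ and $\sigma$ gives
\eqref{eq_schur} as an identity of power series. The series for $\Pi^0$ converges
uniformly in $\lambda$, as we see next, and this completes the proof of part~(3).

\subsection{The ladder equations}

We denote the Fourier variables on the cylinder by $z\in(2\pi i/\beta)\bZ$ and
$p$, and set
$$\mS_j(u)\doteq\int\frac{m^{2j}\nu(m^2)dm^2}{u+m^2}.$$
The critical point equations of $F^0$ are
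\begin{equation}\label{eq_SD}
G=\mS_0(u),\qquad u(z,p)=p^2-z^2+\mu_0-\gamma\,\widehat{G^2}(z,p).
\end{equation}
With $u_1=u(z,p)$ and $u_2=u(z-i\lambda,p)$, let
\begin{equation}\label{eq_P}
P_j\doteq\int\frac{m^{2j}\nu(m^2)dm^2}{(u_1+m^2)(u_2+m^2)}
=\frac{\mS_j(u_1)-\mS_j(u_2)}{u_2-u_1}.
\end{equation}
A source $b$ of frequency $\lambda$ changes $G$ by $-bF^{(0)}$ and $\Sigma$ by
$-bS$. Linearising the critical point equations gives
\begin{equation}\label{eq_Pi0}
F^{(j)}=P_{j+1}+P_jS,\qquad S=2\gamma\,\widehat{G\,F^{(0)}},\qquad
\Pi^0(\lambda)=\frac1{2\beta}\sum_z\int\frac{dp}{2\pi}F^{(1)}(z,p).
\end{equation}
The products under the hats are taken in position space. The Fourier transform of
a product of two $L^2$ functions is bounded. For small $\gamma$ and $\mu_0$, both
\eqref{eq_SD} and \eqref{eq_Pi0} are therefore contractions in $L^2$, on a ball
in the first case, uniformly in $\lambda$. Their solutions are unique there and
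are the sums of their power series.

\section{The kinetic limit of the ladder sum}\label{app_L}

We prove Proposition~\ref{prop_kin}. For a function $f(q)$ we define
$$\check f(\tau,x)\doteq\int d^2q\,e^{-E(\tau-\beta/2)+ipx}f(q)\quad(0<\tau<\beta),
\qquad \mH f(z,p)\doteq4\pi\int\frac{\sh\,f(E,p)}{E-z}\,dE .$$
The Fourier transform of $\check f$ on the cylinder is $\mH f$, and
$\check f\,\check h=(f*h)\check{\ }$. The jump of $\mH f$ across the real axis is
$8\pi^2i\,\sh f$. The free propagator is $\check W_0$. We write
$\la x\ra=(1+|x|^2)^{1/2}$ and use the norms
$$\|f\|_0\doteq\sup\frac{\la s\ra^{3/2}|f|}\fe,\qquad
\|f\|_1\doteq\|f\|_0+\|\la q\ra^{-1}\partial_Ef\|_0,\qquad
\fe\doteq e^{-\beta\max(|E|,|p|)/2}.$$

\subsection{Convolution estimates}

\begin{lemma}\label{lem_conv}
For $a,b\in\{0,1\}$ and $l\le a+b$,
$|\partial_E^l(f*h)|\lesssim\la q\ra^l\la s\ra^{-1}\fe\,\|f\|_a\|h\|_b$. Moreover,
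for $\Im z\ne0$ and with continuous boundary values,
$$|\mH(f*h)|\lesssim\|f\|_1\|h\|_0,\qquad
|\partial_z\mH(f*h)|\lesssim\la p\ra\|f\|_1\|h\|_1 .$$
\end{lemma}
\begin{proof}
Let $q_\pm=E\pm p$, so that $s=q_+q_-$ and $\fe=e^{-\beta(|q_+|+|q_-|)/4}$. Let
$x,y$ be the corresponding components of the integration variable $q_1$. Let
$d_+$ and $d_-$ be their distances from the segments joining $0$ to $q_+$ and to
$q_-$. Then $\fe(q_1)\fe(q-q_1)=\fe(q)e^{-\beta(d_++d_-)/2}$. Both $\la q_1\ra$
and $\la q-q_1\ra$ are at most $C\la q\ra(1+d_++d_-)$. It thus suffices to show
$$\int dx\,dy\,\la xy\ra^{-3/2}\la(q_+-x)(q_--y)\ra^{-3/2}
e^{-\beta(d_++d_-)/4}\lesssim\la s\ra^{-1}.$$
This is clear if $|q_+|,|q_-|\le1$. Otherwise we may assume $|q_+|\ge1$. By the
symmetry $q_1\leftrightarrow q-q_1$ we may also restrict to
$|q_+-x|\ge|q_+|/2$. Substituting $x=q_+\xi$ and $y=y'/q_+$, we obtain the bound
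$$\int dy'\la s-y'\ra^{-3/2}\int d\xi\,e^{-\beta|\xi|/4}\la\xi y'\ra^{-3/2}
\lesssim\int dy'\la s-y'\ra^{-3/2}\la y'\ra^{-1}\lesssim\la s\ra^{-1}.$$

For the second part, note that $\la q\ra\lesssim\la p\ra\la s\ra^{1/2}$, and that
$\int\la s\ra^{-a}dE\lesssim\la p\ra^{-1}$ for $a>1$. As a function of
$\la p\ra E$, the density $\sh\,(f*h)$ is therefore Lipschitz and in $L^4$,
uniformly in $p$. The Cauchy transform of such a function is bounded and
continuous up to the real axis. The same argument applies to
$\la p\ra^{-1}\partial_E(\sh\,(f*h))$.
\end{proof}

\subsection{The propagator}

We look for $G=\check W$ with $W\ge0$ even in $E$ and in $p$. Then
$u=p^2-z^2+\mu_0-\gamma\mH(W*W)$ is defined for all non-real $z$. Its imaginary
part has the sign of $-\Im z^2$, and $u>-1$ for imaginary $z$. So $\mS_0(u)$ is
analytic off the real axis. Comparing jumps, \eqref{eq_SD} holds for all such $z$
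if
\begin{equation}\label{eq_W}
W=\frac{\Im\,\mS_0(u(E+i0,p))}{4\pi^2\sh}.
\end{equation}
Since $\nu$ is smooth, each $\mS_j$ is smooth with bounded derivatives on each
closed half-plane. Let $\mN\doteq\{\frac12\le s\le17\}$. On $\mN$ we have
$|\sh|^{-1}\lesssim\fe$. Outside $\mN$ we have $|u+m^2|\gtrsim\la s\ra$, and the
right-hand side of \eqref{eq_W} equals
$\gamma\,(W*W)\int\nu\,|u+m^2|^{-2}dm^2$.

By Lemma~\ref{lem_conv}, $u+s$ and $\la q\ra^{-1}\partial_E(u+s)$ are $O(\gamma)$
and depend on $W$ with Lipschitz constant $O(\gamma)$. So the right-hand side of
\eqref{eq_W} is a contraction on the non-negative even functions with
$\|W-W_0\|_1\le1$. Its fixed point satisfies $\|W-W_0\|_1=O(\gamma)$, and
$\check W$ is the $L^2$ solution of \eqref{eq_SD}.

\subsection{Analytic continuation}

We replace $\lambda$ in \eqref{eq_P} by a complex $\eta$ with
$y\doteq\Re\eta>\kappa_0\gamma$, and use the ansatz
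\begin{equation}\label{eq_ansatz}
F^{(j)}(z)=\mH f^{(j)}_1(z)+\mH f^{(j)}_2(z-i\eta),\qquad
S(z)=2\gamma\big[\mH(W*f^{(0)}_1)(z)+\mH(W*f^{(0)}_2)(z-i\eta)\big].
\end{equation}
For $\eta=\lambda$, the first formula is the Fourier transform of
$\check f_1+e^{-i\lambda\tau}\check f_2$. The second is then the equation for $S$
in \eqref{eq_Pi0}.

Given $f^{(0)}=(f^{(0)}_1,f^{(0)}_2)$, the function $P_{j+1}+P_jS$ is analytic in
$z$ off the lines $\bR$ and $\bR+i\eta$. It has continuous boundary values and
vanishes at infinity. By Cauchy's formula it has the form of $F^{(j)}$ in
\eqref{eq_ansatz}, where $8\pi^2i\,\sh f_1$ and $8\pi^2i\,\sh f_2$ are its jumps
at $z=E$ and at $z=E+i\eta$. For $j=0$ this defines an affine map on pairs of
functions. We estimate the jump at $z=E$; the other one is symmetric.

If $|\Im z'|=y$, then $|p^2+m^2-z'^2|\ge y\la p\ra$. For large $\kappa_0$, the
distance of $u_2$ from $[-16,-1]$ is therefore at least $d\doteq y\la p\ra/2$. We
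claim that $|P_j|\lesssim1/d$. If $|u_1-u_2|\ge d/2$, this follows from
\eqref{eq_P}. Otherwise the segment from $u_1$ to $u_2$ keeps the distance $d/2$
from $[-16,-1]$, and on it $|\mS_j'|\lesssim\min(1,d^{-2})\le1/d$.

By Lemma~\ref{lem_conv}, $|S|\lesssim\gamma\|f^{(0)}\|_0$, and the jump of $S$ is
at most $C\gamma|\sh|\la s\ra^{-1}\fe\|f^{(0)}\|_0$. On $\mN$ we combine the
bounds for $P_j$ and $S$ with $|\sh|^{-1}\lesssim\fe$. Outside $\mN$ we have
$|P_j|\lesssim\la s\ra^{-1}/d$, and the jump of $P_j$ is at most
$C\gamma|\sh|\la s\ra^{-3}\fe/d$. In both regions the new pair $f$ satisfies
\begin{equation}\label{eq_bound}
\|\la p\ra f\|_0\le\frac Cy\big(1+\gamma\|f^{(0)}\|_0\big),
\end{equation}
and the linear part of the map has norm at most $C\gamma/y$. For large $\kappa_0$
the Neumann series converges. Its sum is analytic in $\eta$ and satisfies
$\|\la p\ra f^{(j)}\|_0\le C/y$. For $\eta=\lambda$ it gives the $L^2$ solution
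of \eqref{eq_Pi0}.

With $z_n\doteq2\pi in/\beta$, $F_a\doteq\mH f^{(1)}_a$ and symmetric summation
over $n$, we set
\begin{equation}\label{eq_cont}
\Pi^0(\eta)\doteq\frac1{2\beta}\int\frac{dp}{2\pi}\sum_n
\big[F_1(z_n)+F_2(z_n)\big]
=\frac12\int d^2q\,\cosh\frac{\beta E}2\,\big(f_1^{(1)}+f_2^{(1)}\big).
\end{equation}
This agrees with \eqref{eq_Pi0} at the Matsubara frequencies, by a shift of the
summation index in $F_2$. Since $\int d^2q\,\la p\ra^{-1}\la s\ra^{-3/2}<\infty$,
it is analytic and bounded by $C/y$. This proves the first assertion.

\subsection{The limit of small coupling}

Let $\eta=\kappa\gamma$ with fixed real $\kappa>\kappa_0$, and let $\gamma\to0$.
Outside $\mN$, both $u_1$ and $u_2$ now stay away from $[-16,-1]$. The estimates
above improve there to $|f^{(j)}_a|\lesssim\la s\ra^{-3/2}\fe$.

Let $q\in\mN$. If $z$ and $z-i\eta$ approach $E$ from the same side, then $u_1$
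and $u_2$ lie in the same half-plane, and $P_j$ is bounded. If $z$ approaches $E$
from above and $z-i\eta$ from below, then
$$\mS_j(u_1)-\mS_j(u_2)\to2\pi i\,{\rm sgn}(E)\,s^j\nu(s),\qquad
\frac{u_2-u_1}\gamma\to2iE(\kappa+\Gamma),$$
with $\Gamma$ as in the proof of Proposition~\ref{prop_kernel}. Hence
\begin{equation}\label{eq_pinch}
\eta P_j\to\frac{\pi s^j\nu(s)}{|E|}\,\frac\kappa{\kappa+\Gamma}.
\end{equation}
This second case occurs just above the line $\bR$ and just below the line
$\bR+i\eta$. It therefore enters the two jumps with opposite signs.

We show by induction that each term of the Neumann series satisfies, pointwise,
\begin{equation}\label{eq_lim}
\eta f_1^{(0)}\to-\tfrac i2W_0h,\qquad\eta f^{(0)}_2\to+\tfrac i2W_0h
\end{equation}
for some odd function $h$. For the first term, \eqref{eq_pinch} gives this with
$h=\kappa(\kappa+\Gamma)^{-1}\fb$. Suppose that it holds for some term. By
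dominated convergence and the bounds of Lemma~\ref{lem_conv}, the corresponding
$S$ converges. Its limit is zero if both arguments are on the same side of the
real axis. Between the two lines its limit is the jump
$8\pi^2\kappa^{-1}\sh\,W_0*(W_0h)$. By \eqref{eq_pinch} and \eqref{eq_coll}, the
next term satisfies \eqref{eq_lim} with $(\kappa+\Gamma)^{-1}(\Gamma-\mC)h$ in
place of $h$.

The series is dominated geometrically. The full solution thus satisfies
\eqref{eq_lim} with $h=\kappa(\kappa+\mC)^{-1}\fb$. In the same way
$\eta f_1^{(1)}\to D$ and $\eta f^{(1)}_2\to-D$, where
$D\doteq-\frac i2sW_0h$.

It remains to evaluate \eqref{eq_cont}. We write its summand as
$$F_1(z_n)+F_2(z_n)=\begin{cases}
F^{(1)}(z_n+i\eta)+\big[F_1(z_n)-F_1(z_n+i\eta)\big],&n\ge1,\\[2pt]
F^{(1)}(z_n)+\big[F_2(z_n)-F_2(z_n-i\eta)\big],&n\le0.
\end{cases}$$
In the terms $F^{(1)}=P_2+P_1S$, we have $|P_j|\lesssim(1+|z_n|^2+p^2)^{-2}$,
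while $S$ is bounded and tends to zero. They contribute in the limit
$$\frac1{2\beta}\sum_n\int\frac{dp}{2\pi}\int
\frac{m^4\nu(m^2)dm^2}{(|z_n|^2+p^2+m^2)^2}=\Pi_{\rm free}.$$

Each square bracket tends to $-i(\mH D)'(z_n)$. For $n\ne0$ it is bounded by
$$C\int dE\,\frac{\la p\ra^{-1}\la s\ra^{-3/2}}{E^2+|z_n|^2},$$
which is summable in $n$ and integrable in $p$. For $n=0$ the same kind of bound
applies to the region $|E|\ge\frac12$. The region $|E|<\frac12$ lies outside
$\mN$ and contributes $O(\eta|\log\eta|)$, by the improved bound there. Using
$\beta^{-1}\sum_n(E-z_n)^{-2}=\beta/4\sh^2$, the brackets contribute
$$-\frac{i\beta}4\int d^2q\,\frac D\sh=-\frac\beta8\int d^2q\,\frac{sW_0h}\sh
=-\frac\beta4\Big(\fb,\frac\kappa{\kappa+\mC}\fb\Big).$$
This proves Proposition~\ref{prop_kin}.\qed

\end{document}
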